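# Modal clustering of functional data: intrinsic clusters, a sharp bandwidth threshold, and the minimax rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modal clustering defines clusters as the basins of attraction of the modes of a density. Random curves have no Lebesgue density, so existing theory uses a projection or a pseudo-density at a fixed bandwidth. We show that neither is needed when the law has a smooth density with respect to an unknown Gaussian measure. As the bandwidth vanishes, mean shift converges to a semilinear parabolic flow. Under a generic nondegeneracy condition, the basins of its stable equilibria have total probability one and define intrinsic population clusters. We find the sharp bandwidth threshold above which sample mean shift recovers these clusters and below which it returns $n-o(n)$ clusters. We also determine the minimax rate of misclustering on bounded sets. Mean shift with a data-driven bandwidth attains it.

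## 1. Introduction

### 1.1 Earlier results

Let $X_1,\dots,X_n$ be independent with law $P$ on a separable, infinite-dimensional real Hilbert space $(H,|\cdot|)$. For $h>0$ put

$$p_h(x)=E\,e^{-|X-x|^2/2h},\qquad T(x)=\frac{E[Xe^{-|X-x|^2/2h}]}{p_h(x)}=x+h\nabla\log p_h(x).$$

Let $\hat p_h$ and $\hat T$ be the empirical versions. *Mean shift* groups together the points with the same limit $\hat\varphi_h(x)=\lim_k\hat T^k(x)$. After one step the iterates lie in the span of the data, so this limit exists [23] and takes finitely many values [1, 22].

In $\mathbb R^d$, the population target is the partition into basins of the modes of the density [9]. Mean shift is consistent for it [3, 4], and upper bounds on the clustering risk are known [10].

In infinite dimensions, one substitute for the density is the density of finitely many principal scores [8, 14]. Another is $p_h$ [11, 16]. The strongest projection-free results I know are those of Ciollaro, Genovese and Wang [12]. For **fixed** $h$ and curves in $H^1[0,1]$, they prove that the gradient ascent paths of $p_h$ converge if its critical points are isolated, and that its nondegenerate modes can be estimated. Three questions remain.

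1. Is there a population clustering that does not depend on a bandwidth? It is argued in [12, §7] that the regime $h\to0$ "makes little sense", because the limiting pseudo-density is singular.
2. Are the basins of saddle points negligible [12, §§5, 8]?
3. Does the sample *partition* converge? If so, for which bandwidths, and how fast?

We answer all three for the nonparametric class below. To my knowledge, no vanishing-bandwidth consistency theorem or minimax rate for modal clustering was previously known in infinite dimensions.

### 1.2 Setting

Let $\gamma=\mathcal N(0,\Sigma)$, where $\Sigma$ is trace class, with eigenvalues $\lambda_1\ge\lambda_2\ge\dots>0$ and orthonormal eigenbasis $(e_j)$. Put $A=\Sigma^{-1}$. The statistician does not know $\gamma$. Centering is harmless because mean shift commutes with translations.

**(A)** $P(dx)=e^{-\Phi(x)}\gamma(dx)$ with $\Phi\in C^1(H)$. The gradient $G=\nabla\Phi$ is Gateaux differentiable, and $x\mapsto DG(x)v$ is continuous for each $v$. For some $L<\infty$ and $\beta\in[0,1]$,

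$$|G|\le L,\qquad \|DG\|\le L,\qquad \|DG(x)-DG(y)\|\le2L|x-y|^\beta .$$

The last bound is automatic for $\beta=0$. Examples include:

* Finite mixtures $\sum w_i\,\mathcal N(a_i,\Sigma)$ with $a_i\in D(A)$.
* Laws whose density is a smooth positive function of finitely many scores, constant outside a compact set. These are dense in total variation among all $P\ll\gamma$.
* Diffusions $dX=b(X)\,dt+dW$ on $[0,1]$ with $X(0)=0$ and $b\in C_b^3$. By Girsanov's theorem, the bridge pinned at $0$ satisfies (A) in $L^2[0,1]$, with $\Phi(x)=\frac12\int_0^1(b^2+b')(x(t))\,dt+\text{const}$. The unpinned process has an extra endpoint term and satisfies (A) in $L^2(dt+\delta_1)$.

The Onsager–Machlup functional is $I(x)=\frac12|A^{1/2}x|^2+\Phi(x)$, with $I=\infty$ outside $D(A^{1/2})$. It is infinite at $P$-almost every point. Nevertheless, its gradient flow

$$\dot u=-Au-G(u),\qquad u(0)=x \tag{1}$$

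has a unique global mild solution $u(t)=S_tx$ for **every** $x\in H$.

An *equilibrium* is a solution of $As+G(s)=0$. Its *index* is the number of negative eigenvalues of the self-adjoint operator $A+DG(s)$. It is a *mode* if the index is zero and a *saddle* otherwise. We use the usual Morse and Smale conditions.

**(M)** $A+DG(s)$ is injective at every equilibrium $s$.

**(S)** Stable and unstable manifolds of equilibria intersect transversally (see §5).

Condition (M) is generic. The map $x\mapsto Ax+G(x)$ from $D(A)$ to $H$ is $C^1$ and Fredholm of index zero. So, by the Sard–Smale theorem, the tilted law proportional to $e^{\langle a,x\rangle}P(dx)$ satisfies (M) for a residual set of $a\in H$. Condition (S) is used only for the rate. For the bridges above with smooth drift, it follows from (M) [2, 18].

### 1.3 Results

**Theorem 1 (intrinsic clusters).** *Assume (A).*

*(a) For every $x\in H$ and $t>0$, as $h\to0$,*

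$$p_h(x)/p_h(0)\to e^{I(0)-I(x)},\qquad T^{\lfloor t/h\rfloor}(x)\to S_tx .$$

*In particular, $S_t$ depends only on $P$ and the norm.*

*(b) Assume also (M). There are finitely many equilibria, and every trajectory of (1) converges to one. The basins $\mathcal C_1,\dots,\mathcal C_q$ of the modes $m_1,\dots,m_q$ are open, and $P(\bigcup_i\mathcal C_i)=1$.*

*(c) Under (M), $p_h$ has local maxima $m_{i,h}\to m_i$ with the following property. If $x\in\mathcal C_i$ and $h<h_0(x)$, then both $T^k(x)$ and the gradient ascent path of $p_h$ from $x$ converge to $m_{i,h}$.*

Thus the clusters of [12] have a limit as $h\to0$, even though the limiting density vanishes at almost every observation. Write $\iota(x)=i$ for $x\in\mathcal C_i$, and define

$$\Psi(h)=\frac12\sum_j\Big[\log\Big(1+\frac{\lambda_j}h\Big)+\frac{\lambda_j}{\lambda_j+h}\Big].$$

**Theorem 2 (sharp threshold).** *Assume (A) and (M), and let $h=h_n\to0$.*

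*(a) If $\limsup\Psi(h)/\log n<1$, mean shift is consistent. That is, there are distinct random points $\hat m_i\to m_i$ such that*

$$P\{x:\hat\varphi_h(x)\ne\hat m_{\iota(x)}\}\to0,\qquad \tfrac1n\#\{j:\hat\varphi_h(X_j)\ne\hat m_{\iota(X_j)}\}\to0,$$

*all limits being in probability.*

*(b) If $\liminf\Psi(h)/\log n>1$, mean shift splits the sample into $n-o_P(n)$ clusters.*

Theorem 2 needs no decay condition on $(\lambda_j)$ beyond summability, and no merging of nearby modes. For the diffusions above, $\lambda_j\sim(\pi j)^{-2}$ and hence $\Psi(h)\sim3/(4\sqrt h)$. The critical kernel width is then $\sqrt h=3/(4\log n)$, whatever the drift.

To choose the bandwidth from the data, let $\hat h$ be the largest $h\in\{\frac12,\frac14,\dots\}$ such that

$$\hat Q(h):=\frac1{\lfloor n/2\rfloor}\sum_{j\le n/2}e^{-|X_{2j}-X_{2j-1}|^2/2h}\le n^{-1/10}.$$

A *clustering* is a measurable map $\varphi$ on $H$ with finitely many values. Its error on the ball of radius $\rho$, up to relabeling, is

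$$\operatorname{err}_\rho(\varphi,P)=\inf_{l_1,\dots,l_q\text{ distinct}}P\{x:|x|\le\rho,\ \varphi(x)\ne l_{\iota(x)}\}.$$

Given $P_0$, let $\mathcal P_\delta$ consist of the laws proportional to $e^{-\psi}P_0$, where $\psi$ satisfies the smoothness conditions of (A) with $\delta$ in place of $L$. If $P_0$ satisfies (M), so do all these laws when $\delta$ is small (Lemma 4).

**Theorem 3 (adaptive minimax optimality).**

*(a) Under (A) and (M), the conclusion of Theorem 2(a) holds with $h=\hat h$.*

*Now suppose $\lambda_j\asymp j^{-\alpha}$ with $\alpha>1$, and fix $0<\rho<\infty$.*

*(b) If $P_0$ satisfies (A), (M) and (S), then for all sufficiently small $\delta>0$ and all large $n$,*

$$\sup_{P\in\mathcal P_\delta}E\operatorname{err}_\rho(\hat\varphi_{\hat h},P)\le C(\log n)^{-(\alpha-1)(1+\beta)/2}.$$

*(c) The law $P_0=\frac12\mathcal N(ae_1,\Sigma)+\frac12\mathcal N(-ae_1,\Sigma)$ with $a^2>\lambda_1$ satisfies (A), (M) and (S). For this $P_0$, all sufficiently small $\delta>0$ and all large $n$,*

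$$\inf_{\hat\varphi}\sup_{P\in\mathcal P_\delta}E\operatorname{err}_\rho(\hat\varphi,P)\ge c(\log n)^{-(\alpha-1)(1+\beta)/2}.$$

*The infimum is over all procedures, including those that know $P_0$ and $\beta$.*

**Scope.** The results concern the Gaussian kernel and fully observed curves. Consistency holds on all of $H$. The rate is proved on bounded sets, with constants depending on $\rho$.

**Credit.** The use of $I$ to define modes is classical; see [13]. Equation (1) is the noiseless form of the path-sampling equation of [15]. Lemma 2 adapts standard error estimates for nonsmooth initial data [21]. Related transitions for kernel density estimates in large finite dimension appear in [7], and logarithmic rates caused by small-ball probabilities appear in functional regression [19]. Section 5 uses the cone technique of hyperbolic dynamics. Related shadowing theorems appear in [5], but we need a bound on a probability.

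**Conventions.** We fix $P_0$ and let $P$ range over $\mathcal P_\delta$ with $\delta\le1$. We enlarge $L$ so that it serves for all these laws. Objects attached to $P_0$ carry the index $0$. For Theorems 1 and 2, take $P=P_0$. Constants $c,C>0$ are uniform in $P$, $n$ and $h\le\frac12$. Except in the lower bound, we may assume $\rho\ge(L+1)(\lambda_1+1)$. Put $\mathbb B=\{|x|\le\rho\}$.

Normalization gives $|\Phi(x)|\le C(1+|x|)$. Hence, for Borel sets $B$,

$$P(B)\le C\gamma(B)^{1/2},\qquad P(|X|>t)\le Ce^{-ct^2}. \tag{2}$$

## 2. Mean shift is an Euler scheme

The following facts hold for any law, including the empirical one. The point $T(x)$ is the mean of the *tilted law* proportional to $e^{-|x-y|^2/2h}P(dy)$. The second and third central moments of that law are $hDT(x)$ and $h^2D^2T(x)$. In particular $DT\succeq0$, so the function $\log p_h+|x|^2/2h$, whose gradient is $T/h$, is convex. The tangent inequality gives

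$$\log p_h(Tx)\ge\log p_h(x)+|Tx-x|^2/2h. \tag{3}$$

Let $R=(1+hA)^{-1}$ and $\xi\sim\mathcal N(0,hR)$. Put

$$r_h^2=E|\xi|^2=\sum_j\frac{h\lambda_j}{\lambda_j+h},\qquad \varepsilon_h=r_h^{1+\beta}+h\log(1/h).$$

Both tend to zero with $h$. Define $\Phi_h(z)=-\log Ee^{-\Phi(z+\xi)}$ and $G_h=\nabla\Phi_h$.

**Lemma 1.** *We have*

$$p_h(x)=\det(1+\Sigma/h)^{-1/2}\exp\big(-\tfrac12\langle x,(\Sigma+h)^{-1}x\rangle-\Phi_h(Rx)\big), \tag{4}$$

$$T(x)=Rx-hRG_h(Rx). \tag{5}$$

*Uniformly on $H$,*

$$|\Phi_h-\Phi|\le Cr_h,\quad |G_h|\le L,\quad |G_h-G|\le Cr_h^{1+\beta},\quad \|DG_h\|\le C,\quad \|D^2T\|\le Ch^{-2}.$$

*Moreover, $DG_h(z)\to DG_0(m)$ strongly as $(z,h,\delta)\to(m,0,0)$.*

Formula (5) is a semi-implicit Euler step of length $h$ for (1), with a mollified nonlinearity.

*Proof.* Complete the square in each coordinate. This shows that $e^{-|x-y|^2/2h}\gamma(dy)$ is the measure $\mathcal N(Rx,hR)$ multiplied by $\det(1+\Sigma/h)^{-1/2}e^{-\langle x,(\Sigma+h)^{-1}x\rangle/2}$. This proves (4). Differentiating gives (5), since $1-h(\Sigma+h)^{-1}=R$.

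Jensen's inequality gives $Ee^{|\xi|^2/4r_h^2}\le\sqrt2$, so $E|\xi|^ke^{L|\xi|}\le C_kr_h^k$. The weight $W=e^{\Phi(z)-\Phi(z+\xi)}$ lies between $e^{-L|\xi|}$ and $e^{L|\xi|}$. Hence $\log EW=O(r_h)$, and the third central moment of the tilted law is bounded. This proves the bounds on $\Phi_h$ and $D^2T$.

Let $E_W$ denote expectation reweighted by $W/EW$. Then $G_h(z)=E_WG(z+\xi)$, so $|G_h|\le L$. Dropping the weight in $E_W[G(z+\xi)-G(z)]$ costs $O(r_h^2)$. Since $E\xi=0$,

$$E[G(z+\xi)-G(z)]=E\int_0^1\big(DG(z+t\xi)-DG(z)\big)\xi\,dt=O(r_h^{1+\beta}).$$

Finally, $DG_h(z)=E_WDG(z+\xi)-\operatorname{Cov}_WG(z+\xi)$, and the covariance has norm $O(r_h^2)$. The remaining claims follow because $DG$ is bounded and strongly continuous. ∎

Call a sequence *admissible* if $|x_{k+1}-Tx_k|\le h^2$ for all $k$.

**Lemma 2.** *Let $(x_k)$ be admissible with $x_0\in\mathbb B$, and let $y$ solve $\dot y=\nabla\log p_h(y)$ with $y(0)=x_0$. Then $x_k$, $y(t)$ and $S_tx_0$ stay in $\mathbb B$. For each $t>0$,*

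$$|x_{\lfloor t/h\rfloor}-S_tx_0|+|y(t)-S_tx_0|\le C_t\,\varepsilon_h .$$

*Proof.* By (5), $|x_{k+1}|\le\frac{\lambda_1}{\lambda_1+h}|x_k|+h(L+1)$, which keeps $x_k$ in $\mathbb B$. The equation $\dot y=(Ty-y)/h$ preserves every closed ball that $T$ maps into itself. Duhamel's formula gives

$$|S_tx|\le e^{-t/\lambda_1}|x|+L\lambda_1(1-e^{-t/\lambda_1}). \tag{6}$$

We claim that for integers $m\ge0$ with $|m-t/h|\le2$, and for $i\in\{0,1,2\}$,

$$\|R^m-e^{-tA}\|+\|R^ie^{-tAR}-e^{-tA}\|\le\frac C{1+t/h}. \tag{7}$$

Put $\tau=t/h$; we may assume $\tau\ge4$. We must compare $(1+z)^{-m}$ and $(1+z)^{-i}e^{-\tau z/(1+z)}$ with $e^{-\tau z}$ for $z\ge0$. If $z\ge1$, all three are at most $e^{-\tau/4}$. If $z\le1$, comparing exponents bounds each difference by $(\tau z^2+2z)e^{-\tau z/4}\le C/\tau$. This proves (7).

By Lemma 1, $x_{k+1}=Rx_k-hRG(Rx_k)+O(h\varepsilon_h)$. Let $u(s)=S_sx_0$. For $kh\le t$, $i\in\{0,1\}$ and $s\in[kh,(k+1)h]$,

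$$R^ix_k=R^{k+i}x_0-h\sum_{j<k}R^{k-j+i}G(Rx_j)+O(\varepsilon_h),$$

$$u(s)=e^{-sA}x_0-\sum_{j<k}\int_{jh}^{(j+1)h}e^{-(s-\sigma)A}G(u(\sigma))\,d\sigma+O(h).$$

Let $\Delta_k$ be the supremum of $|R^ix_k-u(s)|$ over these $i$ and $s$. Subtracting and using (7),

$$\Delta_k\le\frac C{k+1}+C\varepsilon_h+Lh\sum_{j<k}\Delta_j .$$

Gronwall's inequality gives $\Delta_k\le C/(k+1)+C\varepsilon_h$. Take $k=\lfloor t/h\rfloor$.

For $y$, apply Duhamel's formula to $\dot y=-ARy-RG_h(Ry)$. By the second bound in (7), $\Delta(s)=\max_{i\le1}|R^iy(s)-u(s)|$ satisfies $\Delta(s)\le C/(1+s/h)+C\varepsilon_h+L\int_0^s\Delta$. Apply Gronwall's inequality again. ∎

## 3. The limiting flow

Write $F=S_1$.

**Lemma 3.**

*(a) $F$ is injective, Lipschitz and $C^1$. Each $DF(x)$ is compact and injective, and has dense range. At an equilibrium, $DF(s)=e^{-(A+DG(s))}$.*

*(b) Let $x_k\to x$ weakly, and let $P_k\in\mathcal P_{\delta_k}$ with $\delta_k\to0$. Then $F_k(x_k)\to F_0(x)$ and $DF_k(x_k)\to DF_0(x)$ in norm.*

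*(c) Forward trajectories and bounded backward $F$-orbits are precompact, and their limit points are equilibria. Under (M), there are finitely many equilibria and every forward trajectory converges.*

*Proof.* We have $\|A^{1/2}e^{-tA}\|\le t^{-1/2}$. So Duhamel's formula and Gronwall's inequality show that $S_t:H\to D(A^{1/2})$ is Lipschitz for $t>0$. They also show that its Gateaux derivative is the solution operator $J(t)$ of $\dot w=-Aw-DG(u(t))w$. This operator maps $H$ boundedly into $D(A^{1/2})$, so it is compact.

In (b), $e^{-tA}x_k\to e^{-tA}x$ in norm for each $t>0$. Gronwall's inequality then gives $u_k(t)\to u(t)$ for $t>0$. Also,

$$\|J_k(1)-J(1)\|\le C\int_0^1\big\|\big(DG_k(u_k(t))-DG_0(u(t))\big)J(t)\big\|\,dt\to0,$$

because strong convergence becomes norm convergence after composition with a compact operator. This proves (b). It also shows that $DF$ is norm continuous, so $F$ is $C^1$.

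Expansion in the eigenbasis shows that a mild solution of $\dot w+Aw=f$ with bounded $f$ has $\dot w,Aw\in L^2_{\rm loc}$ for $t>0$, and that $\frac d{dt}|A^{1/2}w|^2=2\langle Aw,\dot w\rangle$. In particular,

$$\tfrac d{dt}I(u)=-|\dot u|^2. \tag{8}$$

We recall the backward uniqueness argument of [6]. Suppose $|f|\le L|w|$. While $w\ne0$, the quotient $\Lambda=|A^{1/2}w|^2/|w|^2$ satisfies

$$\dot\Lambda=\frac{2\langle Aw-\Lambda w,f\rangle-2|Aw-\Lambda w|^2}{|w|^2}\le\frac{L^2}2,\qquad \tfrac d{dt}\log|w|\ge-\Lambda-L.$$

So a solution with $w(0)\ne0$ never vanishes. Apply this to the difference of two trajectories, to the linearized equation, and to $\dot w=-Aw-DG(u(1-t))w$, whose time-one map is $DF(x)^*$. This shows that $F$, $DF(x)$ and $DF(x)^*$ are injective, which completes (a).

By (b), $F$ maps bounded sets to precompact sets. With (6), this gives precompactness in (c). The continuous function $I\circ F$ is monotone along an orbit. It is therefore constant on the set of limit points, which $F$ maps into itself. By (8), $Fy$ is an equilibrium for every limit point $y$, and injectivity gives $y=Fy$.

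The equilibria form a compact set because $|As|\le L$. Under (M) they are isolated, because $1-DF(s)$ is invertible. So there are finitely many. The limit set of a forward trajectory is connected, and hence is a single point. ∎

From now on $P_0$ satisfies (M). An *$\epsilon$-chain* is a sequence with $|y_{j+1}-Fy_j|\le\epsilon$ for all $j\ge0$. By (6), chains starting in $\mathbb B$ stay there when $\epsilon$ is small.

**Lemma 4.** *There are disjoint closed balls $O_1,\dots,O_q$ centered at the modes of $P_0$, and a number $\mu>0$, such that the following hold for small $\delta,h,\epsilon$.*

*(a) $P$ satisfies (M) and has exactly $q$ modes $m_i$, with $m_i\in O_i\subset\mathcal C_i$. An $\epsilon$-chain that enters $O_i$ stays in its interior afterwards.*

*(b) $\|DT\|\le1-\mu h$ on $O_i$. An admissible sequence that enters $O_i$ stays there and satisfies $\limsup_k|x_k-m_i|\le C\varepsilon_h$.*

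*Proof.* (a) At a mode $m$ of $P_0$ we have $\|DF_0(m)\|<1$. By Lemma 3(b), on a small ball around $m$ and for small $\delta$, the maps $F$ are uniform contractions into a smaller concentric ball. By the same lemma, as $\delta\to0$ all equilibria of $P$ approach equilibria of $P_0$, and the self-adjoint operators $DF(s)$ converge in norm. So these equilibria are nondegenerate and have the same indices as their limits. This proves (a).

(b) Let $B=DG_h(Rx)$ and $B_0=DG_0(m)$. We have both $A+B_0\succeq c'>0$ and $A+B_0\succeq A-L$, so $A+B_0\succeq cA$. By Lemma 1 and compactness of $\Sigma^{1/2}$,

$$\|\Sigma^{1/2}(B-B_0)\Sigma^{1/2}\|\to0\quad\text{as }(x,h,\delta)\to(m,0,0).$$

Hence $A+B\succeq2\mu$ on $O_i$ for some $\mu>0$, if the ball, $h$ and $\delta$ are small. Now $DT=R-hRBR$. For $v=w+hAw$ and $2\mu h\le1$,

$$\langle v,(1-DT)v\rangle=h\langle w,(A+B)w\rangle+|hAw|^2\ge\mu h|v|^2 .$$

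Since $DT\succeq0$, the norm bound follows.

The equilibrium equation reads $m_i=Rm_i-hRG(m_i)$. Comparing it with (5) gives $|Tm_i-m_i|\le Ch\varepsilon_h$. Likewise $|Tm-m|\le Ch(\varepsilon_h+\delta)$ at the center $m$ of $O_i$. Together with the contraction, the second bound keeps admissible sequences in $O_i$, and the first gives the $\limsup$ bound. ∎

**Cones at a saddle.** Let $s$ be a saddle of $P_0$ of index $k$, and let $M=DF_0(s)$. Split $H=H^+\oplus H^-$ orthogonally into the spectral subspaces of $M$ above and below $1$. Then $\dim H^+=k$ and $\|M|_{H^-}\|<1$. Let $\mathcal K=\{v:|v^-|\le|v^+|\}$. There are $\theta>1$ and $\eta>0$ such that

$$0\ne v\in\mathcal K,\quad |v'-Mv|\le\eta|v|\quad\Longrightarrow\quad v'\in\operatorname{int}\mathcal K,\quad |v'^+|\ge\theta|v^+|. \tag{9}$$

Fix a closed ball $U\subset\mathbb B$ centered at $s$ that contains no other equilibrium of $P_0$, and on which $\|DF-M\|\le\eta/2$ for all small $\delta$.

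**Lemma 5.** *The basin of a saddle is $\gamma$-null.*

*Proof.* We may take $P=P_0$. Let $W$ be the closed set of points whose forward $F$-orbit stays in $U$. By (9), two distinct points of $W$ cannot differ by a vector of $\mathcal K$, since their difference would grow without bound. The basin lies in $\bigcup_lF^{-l}W$.

Fix $l$ and $x$. Since $DF^l(x)$ has dense range, some finite linear combination $v$ of the $e_j$ satisfies $DF^l(x)v\in\operatorname{int}\mathcal K$. By continuity of $DF^l$, there is a ball $V$ around $x$ such that

$$F^l(y+tv)-F^l(y)\in\mathcal K\setminus\{0\}\qquad\text{whenever }y,\ y+tv\in V,\ t\ne0.$$

So $V\cap F^{-l}W$ meets each line parallel to $v$ at most once. The conditional laws of $\gamma$ on these lines are nondegenerate Gaussians, so this set is null. Countably many such balls cover $H$. ∎

Define the *ambiguous set* $\mathcal A_\epsilon$ as the set of starting points of $\epsilon$-chains that never enter $O=\bigcup_iO_i$. It depends on $P$. Continuity of $F$ gives $\overline{\mathcal A_\epsilon}\subset\mathcal A_{2\epsilon}$. It also shows that each $x\in\bigcup_i\mathcal C_i$ lies outside $\mathcal A_\epsilon$ for small $\epsilon$. Hence, by Lemma 5, for fixed $P$,

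$$P(\overline{\mathcal A_\epsilon})\to0\quad\text{as }\epsilon\to0. \tag{10}$$

If $x\notin\mathcal A_\epsilon$ and $\epsilon$ is small, then every $\epsilon$-chain from $x$ enters $O_{\iota(x)}$. To see this, multiply all the errors of the chain by $t\in[0,1]$. By Lemma 4(a), the sets of $t$ for which the resulting chain ends in $O_i$ are open and disjoint. They cover $[0,1]$, so only one is nonempty, and $t=0$ gives the true orbit.

By Lemma 2, an admissible sequence observed every $\lfloor1/h\rfloor$ steps is a $C\varepsilon_h$-chain. Therefore

$$\text{every admissible sequence from }x\in\mathbb B\setminus\mathcal A_{C\varepsilon_h}\text{ enters }O_{\iota(x)}\text{ and stays there.} \tag{11}$$

**Proof of Theorem 1.** Part (a) follows from (4), monotone convergence, and Lemmas 1 and 2. Part (b) follows from Lemmas 3–5.

For (c), Lemma 4(b) shows that $T$ is a contraction of $O_i$, with fixed point $m_{i,h}\to m_i$. This point is a local maximum because $D^2\log p_h=(DT-1)/h\preceq-\mu$ there. The claim about $T^k(x)$ follows from (11).

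By Lemma 2, the ascent path of $\log p_h$ observed at integer times is also a $C\varepsilon_h$-chain. So it enters $O_i$, where $\dot y=(Ty-y)/h$ converges to $m_{i,h}$. The ascent path of $p_h$ is the same path, with its speed multiplied by a factor in $[p_h(x),1]$. ∎

## 4. The threshold: proof of Theorem 2

Every $\lambda_j$ is positive, so

$$\Psi(h)/\log(1/h)\to\infty\quad\text{as }h\to0. \tag{12}$$

**Lemma 6.** *For each fixed $\kappa>0$, $\;P\{|\log p_h(X)+\Psi(h)|>\kappa\Psi(h)\}\le Ce^{-c\Psi(h)}$.*

*Proof.* Under $\gamma$, formula (4) gives

$$-\log p_h(X)-\Psi(h)=\tfrac12\sum_ja_j(g_j^2-1)+\Phi_h(RX).$$

Here the $g_j$ are independent standard normal variables, $a_j=\lambda_j/(\lambda_j+h)\le1$, and $\sum a_j^2\le2\Psi(h)$. Chernoff's bound controls the sum. The last term is at most $C(1+|X|)$ in absolute value. Transfer the resulting bound to $P$ using (2). ∎

### 4.1 Above the threshold

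Suppose $h\to0$ and $\Psi(h)\le(1-3\kappa)\log n$ for a fixed $\kappa>0$. Put $\ell=\log n$ and $\tau=n^{-\kappa/6}$. By (12), $1/h=n^{o(1)}$, so $\tau\le h^2$ for large $n$. Define

$$\mathcal G=\{x=Ry:\ |y|\le2\ell,\ np_h(x)\ge n^\kappa\},$$

and let $\mathcal G^\tau$ be its closed $\tau$-neighborhood. We show that $\hat T$ is close to $T$ on $\mathcal G^\tau$, and that the ascent property keeps the iterates there.

**Step 1: one point.** Fix $x$ with $|x|\le2\ell$ and $np_h(x)\ge n^\kappa$. For $a=0,1,2$, the Hilbert-valued variable $Y=e^{-|X-x|^2/2h}X^{\otimes a}$ satisfies $|Y|\le C\ell^2$ and $E|Y|^2\le C\ell^4p_h(x)$.

We use Bernstein's inequality in Hilbert space [20]. If independent centered variables $Z_j$ satisfy $|Z_j|\le B$ and $\sum E|Z_j|^2\le V$, then

$$\Pr\big(|\textstyle\sum Z_j|\ge t\big)\le2\exp\big(-t^2/(2V+2Bt/3)\big).$$

So the three empirical means are within $\tau^2p_h(x)$ of their expectations, except with probability $6\exp(-cn^{\kappa/3}/\ell^4)$. Take ratios and use $|T(x)|\le C\ell$ and $\|DT\|\le C$. At $x$ we obtain

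$$|\hat p_h/p_h-1|+|\hat T-T|+\|D\hat T-DT\|\le n^{o(1)}\tau^2. \tag{13}$$

**Step 2: all of $\mathcal G^\tau$.** The $j$th eigenvalue of $R$ is at most $\operatorname{tr}\Sigma/(jh)$. So $\mathcal G$ lies within $\tau/4$ of a ball of radius $2\ell$ in dimension $O(\ell/(h\tau))$. It therefore contains a $\tau$-net of log-cardinality at most $n^{\kappa/6+o(1)}$.

Let $\Omega$ be the event that (13) holds on this net and $\max_j|X_j|\le\ell$. A union bound and (2) give $\Pr(\Omega^c)\le C/n$.

On $\Omega$, the derivatives $\nabla\log p_h$, $\nabla\log\hat p_h$, $D^2T$ and $D^2\hat T$ are all bounded by $n^{o(1)}$ on $\{|x|\le3\ell\}$. Taylor expansion from the net gives, for large $n$,

$$\tfrac12\le\hat p_h/p_h\le2\quad\text{and}\quad|\hat T-T|\le\tau\qquad\text{on }\mathcal G^\tau, \tag{14}$$

$$\|D\hat T-DT\|\le\mu h/2\qquad\text{within distance }2\sqrt\tau\text{ of }\mathcal G. \tag{15}$$

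**Step 3: one sample mode per cluster.** On $\Omega$, the map $\hat T-T$ is $(\mu h/2)$-Lipschitz on $\mathcal G^\tau$. For points at distance at most $\sqrt\tau$ this follows from (15), and for other pairs it follows from (14). By Lemma 4(b), $\hat T$ is $(1-\mu h/2)$-Lipschitz on the closed set $O_i\cap\mathcal G^\tau$.

Hence $\hat T$ has at most one fixed point in this set, and every orbit that stays in the set converges to such a point. Call it $\hat m_i$. If there is none, or if $\Omega$ fails, put $\hat m_i=m_i$. The points $\hat m_i\in O_i$ are distinct, and Lemma 4(b) gives $|\hat m_i-m_i|\le C\varepsilon_h$.

**Step 4: the iterates.** Let $x_0$ be either $X_1$ or an independent draw from $P$, and put $x_k=\hat T^kx_0$. Outside an event of probability $C/n+Ce^{-c\Psi(h)}$, the following all hold:

* $\Omega$ occurs;
* $|x_0|\le\ell$ and $np_h(x_0)\ge n^{2\kappa}$, by (2) and Lemma 6;
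* the bounds in (14) hold at $x_0$, by Step 1 applied conditionally on $x_0$.

When $x_0=X_1$, its own term changes each sum in Step 1 by $O(\ell^2)$. This is negligible compared with $\tau^2np_h(x_0)$.

Suppose the bounds in (14) hold at $x_0,\dots,x_k$. The sequence is admissible so far, so $|x_k|\le\ell$ as in Lemma 2. By (5), $Tx_k=Ry$ with $|y|\le2\ell$. Applying (3) to both $p_h$ and $\hat p_h$ gives

$$p_h(Tx_k)\ge p_h(x_k)\ge\tfrac12\hat p_h(x_k)\ge\tfrac12\hat p_h(x_0)\ge\tfrac14p_h(x_0)\ge n^{\kappa-1}.$$

Thus $Tx_k\in\mathcal G$ and $x_{k+1}\in\mathcal G^\tau$. By induction, the whole sequence is admissible and lies in $\mathcal G^\tau$ from time $1$ on. Step 3 and (11) now yield

$$\Pr\{|x_0|\le\rho,\ \hat\varphi_h(x_0)\ne\hat m_{\iota(x_0)}\}\le P\big(\mathbb B\cap\overline{\mathcal A_{C\varepsilon_h}}\big)+\frac Cn+Ce^{-c\Psi(h)}. \tag{16}$$

Let $n\to\infty$ using (10), and then let $\rho\to\infty$. The two choices of $x_0$ give the two assertions of Theorem 2(a).

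### 4.2 Below the threshold

Suppose $\ell=\log n\le(1-3\kappa)\Psi(h)$ for a fixed $\kappa>0$. Call $X_i$ *isolated* if

$$\sum_{j\ne i}e^{-|X_j-X_i|^2/2h}\le e^{-\kappa\Psi(h)}.$$

By Lemma 6, $np_h(X_1)\le e^{-2\kappa\Psi(h)}$ with probability tending to one. Markov's inequality, applied conditionally on $X_1$, shows that $X_1$ is isolated with probability tending to one. Hence $n-o_P(n)$ observations are isolated.

Work on the event $\max_j|X_j|\le\ell$. If $|x-X_i|\le h/(2\ell)$, the ratio of the weights of $X_j$ and $X_i$ at $x$ is at most $e\cdot e^{-|X_j-X_i|^2/2h}$. For isolated $X_i$ and large $n$, this gives

$$|\hat Tx-X_i|\le2e\,\ell\,e^{-\kappa\Psi(h)}\le h/(2\ell),$$

by (12) and $\ell\le\Psi(h)$. So the iterates from $X_i$ remain within $h/(2\ell)$ of $X_i$. Two isolated observations are at distance at least $\sqrt{2\kappa h\Psi(h)}>h/\ell$, so their limits differ. ∎

## 5. The ambiguous set has probability $O(\epsilon)$

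Gronwall's inequality alone loses too much here, because errors grow exponentially while a trajectory lingers near a saddle. The next proposition shows that, under (S), this costs only a constant factor in probability.

We first state (S) precisely. If $F_0^jz\to s$, let $E^s(z)$ be the space of vectors $v$ for which $DF_0^j(z)v$ is bounded in $j\ge0$. If $z$ has a backward orbit $z_{-j}\to s'$, let $E^u(z)$ be the space of vectors $v_0$ that extend to a bounded backward solution of $v_{-j+1}=DF_0(z_{-j})v_{-j}$. These are the tangent spaces of the stable and unstable manifolds. Condition (S) says that

$$E^s(z)+E^u(z)=H\quad\text{whenever both are defined.}$$

The space $E^s(z)$ is closed and has codimension equal to the index of $s$. The dimension of $E^u(z)$ is the index of $s'$. Far enough along the orbit, these facts are part of the local stable and unstable manifold theorem [17, §§5.2, 7.6]. They extend to the whole orbit because $DF_0$ is injective with dense range.

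**Proposition 7.** *If $P_0$ satisfies (A), (M) and (S), there are $\delta,C>0$ such that $P(\mathbb B\cap\overline{\mathcal A_\epsilon})\le C\epsilon$ for all $P\in\mathcal P_\delta$ and all $\epsilon>0$.*

*Proof.* The convex sets $\mathcal V(z,\sigma)=\{x\in\mathbb B:|\Sigma(x-z)|<\sigma\}$ form a base of the weak topology of $\mathbb B$, which is compact.

Let $E\ne0$ be a finite-dimensional subspace. Call a set *$(E,\sigma)$-flat* if any two of its points satisfy $\operatorname{dist}(x-x',E)\le\sigma|x-x'|$. Call the pair $(z,E)$ *thin* if there are $\sigma>0$ and $C$ with the following property:

> For all $P\in\mathcal P_\sigma$ and $\epsilon\le\sigma$, every $\epsilon$-separated, $(E,\sigma)$-flat subset of $\mathcal V(z,\sigma)\cap\mathcal A_\epsilon$ has at most $C\epsilon^{1-\dim E}$ points.

**Claim.** If $z\in\mathbb B$ and $E+E^s(z)=H$, then $(z,E)$ is thin.

The claim implies the proposition, as follows. Since $E^s(z)$ is closed and has finite codimension, we can take $E=\operatorname{span}(e_1,\dots,e_m)$ for some $m$. Each slice of $\mathcal V(z,\sigma)\cap\mathcal A_\epsilon$ parallel to $E$ is flat. It is therefore covered by $C\epsilon^{1-m}$ balls of radius $\epsilon$, and its outer $m$-dimensional volume is $O(\epsilon)$. Under $\gamma$, the first $m$ coordinates have a bounded density and are independent of the rest. Also, $e^{-\Phi}$ is bounded on $\mathbb B$. Fubini's theorem gives $P(\mathcal V(z,\sigma)\cap\overline{\mathcal A_{\epsilon/2}})\le C\epsilon$. Finitely many of these neighborhoods cover $\mathbb B$.

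We prove the claim by induction on $I_0(s)$, where $s=\lim_jF_0^jz$ ranges over the finitely many equilibria. If $s$ is a mode, Lemma 3(b) shows that $\mathcal V(z,\sigma)\cap\mathcal A_\sigma$ is empty for small $\sigma$ and all $P\in\mathcal P_\sigma$. So the claim holds with $C=0$.

Now let $s$ be a saddle of index $k$, with $U,\mathcal K,\theta,\eta$ as in (9).

**Step 1: the exit set.** Let $\Gamma$ be the set of $y\notin\operatorname{int}U$ that have a backward $F_0$-orbit $y_{-1},y_{-2},\dots$ in $U$. Weak compactness of $U$, Lemma 3(b) and a diagonal argument show that $\Gamma$ is compact in norm.

By Lemma 3(c), $y_{-j}\to s$. By (8), each $y\in\Gamma$ converges forward to an equilibrium with a smaller value of $I_0$. So (S) and the induction hypothesis show that $(y,E^u(y))$ is thin, with constants $\sigma_y$ and $C_y$.

If $k=1$, we can take $C_y=0$. Indeed, the complete trajectory $u$ through $y$ has $0<\int_{\mathbb R}|\dot u|^2<\infty$ by (8). So for some $t$ we have $\dot u(t)\ne0$ and $\sum_{j\in\mathbb Z}|\dot u(t+j)|^2<\infty$. The vectors $\dot u(t+j)$ solve the linearized recursion. Thus $\dot u(t)$ lies in $E^s(u(t))$ and spans the line $E^u(u(t))$. Condition (S) forces $E^s(u(t))=H$, so the trajectory ends at a mode.

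**Step 2: chains separate and align.** Call two $\epsilon$-chains $(x_i)$ and $(x_i')$ a *$(K,j)$-pair* if both lie in $U$ for $0\le i<j$, and their difference $v_i=x_i-x_i'$ satisfies $v_0\in\mathcal K$ and $|v_0|\ge2K\epsilon$.

For $i<j$ we have $|v_{i+1}-Mv_i|\le\frac\eta2|v_i|+2\epsilon$. If $K\ge4/\eta$, induction with (9) gives

$$|v_j^+|\ge\theta^jK\epsilon,\qquad |v_{j-i}|\le2\theta^{-i}|v_j|\quad(0\le i\le j). \tag{17}$$

We show that each $y\in\Gamma$ has a number $a_y>0$ with the following property. If $P\in\mathcal P_{a_y}$, if $K,j\ge1/a_y$, and if a $(K,j)$-pair has $x_j$ and $x_j'$ in the open ball $B(y,a_y)$, then

$$\operatorname{dist}(v_j,E^u(y))\le\sigma_y|v_j|. \tag{18}$$

Otherwise, take counterexamples with $a_y\to0$. Along them, $|v_j|\to0$ and $\epsilon/|v_j|\to0$. By (17), we can pass to a subsequence along which $x_{j-i}\to y_{-i}$ and $v_{j-i}/|v_j|\to w_{-i}$ weakly for every $i$, with $|w_{-i}|\le2$.

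By Lemma 3(b), $(y_{-i})$ is the backward orbit of $y$. By the same lemma, the average of $DF$ over the segment $[x_{j-i},x'_{j-i}]$ converges in norm to the compact operator $DF_0(y_{-i})$. Hence $v_{j-i+1}/|v_j|$ converges *in norm* to $w_{-i+1}=DF_0(y_{-i})w_{-i}$. In particular $v_j/|v_j|\to w_0\in E^u(y)$, a contradiction.

Shrink $a_y$ so that $B(y,a_y)\cap\mathbb B\subset\mathcal V(y,\sigma_y)$. Cover $\Gamma$ by finitely many balls $B(y,a_y)$. Let $a$ be the minimum of $\eta/4$ and the corresponding numbers $a_y$ and $\sigma_y$. Put $K=1/a$.

**Step 3: counting near the saddle.** We show that the following holds for small $\sigma'>0$.

> $(*)$ Let $P\in\mathcal P_{\sigma'}$ and $\epsilon\le\sigma'$. If $Z\subset B(s,\sigma')\cap\mathcal A_\epsilon$ is $2K\epsilon$-separated and $Z-Z\subset\mathcal K$, then $\#Z\le C\epsilon^{1-k}$.

From each point of $Z$, choose a chain that avoids $O$, and consider its first exit from $U$, if there is one. As $\sigma'\to0$, the exit times tend to infinity uniformly. By the compactness argument of Step 1, the exit points approach $\Gamma$ uniformly. So for small $\sigma'\le a^2$, all exit times are at least $K$, and all exit points lie in the chosen cover of $\Gamma$.

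Put $\epsilon_j=\theta^jK\epsilon$, and let $j_*$ be the largest integer with $\epsilon_{j_*}\le a$. Consider the chains that exit at a given time $j\le j_*$. Their exit points are $\epsilon_j$-separated by (17), and they lie in $\mathcal A_\epsilon\subset\mathcal A_{\epsilon_j}$. Those in $B(y,a_y)$ form an $(E^u(y),\sigma_y)$-flat set by (18). So there are at most $\sum_yC_y\epsilon_j^{1-k}$ such chains. The sum over $j$ is $O(\epsilon^{1-k})$ if $k\ge2$, and it is zero if $k=1$.

The remaining chains are in $U$ at time $j_*$. By (17), their projections on the finite-dimensional space $H^+$ are then $(a/\theta)$-separated. Their number is therefore bounded. This proves $(*)$.

**Step 4: from $z$ to the saddle.** Choose a complement $E'\subset E$ of $E^s(z)$, so that $\dim E'=k$. For $0\ne v\in E'$, the sequence $v_j=DF_0^j(z)v$ is unbounded. For large $j$, if $v_j\notin\mathcal K$ then $|v_{j+1}^-|\le|v_j^-|$. So $v_j$ must enter $\mathcal K$ at a late time, and by (9) it then stays in $\operatorname{int}\mathcal K$. By compactness of the unit sphere of $E'$, there is $l\ge1$ with

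$$DF_0^l(z)(E'\setminus\{0\})\subset\operatorname{int}\mathcal K,\qquad |F_0^lz-s|<\sigma'/2.$$

Lemma 3(b) now gives $\sigma_1,c_1\in(0,1)$ with the following property. Let $P\in\mathcal P_{\sigma_1}$, and let $x,x'\in\mathcal V(z,\sigma_1)$ satisfy $\operatorname{dist}(x-x',E')\le\sigma_1|x-x'|$. Then $F^lx\in B(s,\sigma'/2)$, and the ball of radius $c_1|x-x'|$ around $F^lx-F^lx'$ lies in $\mathcal K$. In particular, $|F^lx-F^lx'|\ge c_1|x-x'|$.

Let $Z$ be a finite set as in the definition of thinness, with $\sigma\le\sigma_1/2$, and put $m=\dim E$. Orthogonal projection on $E$ shrinks distances in $Z$ by at most a factor $2$. So for any fixed $K'\ge2/\sigma_1$, a fixed fraction of $Z$ forms a $K'\epsilon$-separated set.

Split that set into $O(\epsilon^{k-m})$ classes, each of whose projections on $E\ominus E'$ has diameter at most $\epsilon$. Within a class,

$$\operatorname{dist}(x-x',E')\le\sigma|x-x'|+\epsilon\le\sigma_1|x-x'|.$$

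From each point $x$, follow a chain that avoids $O$ for $l$ steps. Its position is then within $C_l\epsilon$ of $F^lx$. Choose $K'$ with $c_1K'\ge2C_l+2K$, and then take $\sigma$ small. The positions reached from one class satisfy the hypotheses of $(*)$. Thus

$$\#Z\le C\epsilon^{k-m}\epsilon^{1-k}=C\epsilon^{1-m}.$$

This proves the claim and the proposition. ∎

## 6. Proof of Theorem 3

### 6.1 The bandwidth and the upper bound

Put $\tilde\Psi(h)=\frac12\sum_j\log(1+2\lambda_j/h)$. Termwise comparison gives

$$\tfrac12\Psi\le\tilde\Psi\le\Psi,\qquad \tilde\Psi(h/2)\le2\tilde\Psi(h),\qquad \tilde\Psi(h/2)-\tilde\Psi(h)\to\infty\quad(h\to0).$$

The measure $e^{-|x-y|^2/2h}\gamma(dx)\gamma(dy)$ equals $e^{-\tilde\Psi(h)}$ times a centered Gaussian law with covariance at most $\Sigma\oplus\Sigma$. Under that law, the mean of $e^{-\Phi(x)-\Phi(y)}$ lies between two positive constants. So $E\hat Q(h)\asymp e^{-\tilde\Psi(h)}$.

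Let $h_*$ be the smallest dyadic bandwidth with $\tilde\Psi(h_*)\le\frac1{10}\log n$. Then $h_*\to0$, and

$$n^{1/10}E\hat Q(2h_*)\to\infty,\qquad n^{1/10}E\hat Q(h_*/4)\to0 .$$

The statistic $\hat Q$ increases with $h$, and $\operatorname{Var}\hat Q\le E\hat Q/\lfloor n/2\rfloor$. By Chebyshev's inequality, $\hat h\in\{h_*,h_*/2,h_*/4\}$ except with probability $O(n^{-9/10})$. Each of these three deterministic bandwidths satisfies

$$\tfrac1{20}\log n\le\Psi(h)\le\tfrac45\log n .$$

Theorem 2(a) and a union bound prove part (a).

If $\lambda_j\asymp j^{-\alpha}$, then $\Psi(h)\asymp h^{-1/\alpha}$ and $r_h^2\asymp h^{1-1/\alpha}$. For the three bandwidths this gives

$$h\asymp(\log n)^{-\alpha},\qquad \varepsilon_h\asymp(\log n)^{-(\alpha-1)(1+\beta)/2}.$$

Use the labels $l_i=\hat m_i$. Proposition 7 and (16) bound the expected error by $C\varepsilon_h+Cn^{-c}$, uniformly over $\mathcal P_\delta$. This proves part (b).

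### 6.2 The lower bound

Write $x_1=\langle x,e_1\rangle$. For the mixture in part (c), $\Phi_0(x)=-\log\cosh(ax_1/\lambda_1)+\text{const}$, so (A) holds. Under (1), the first coordinate obeys

$$\dot u_1=f(u_1),\qquad f(t)=\big(a\tanh(at/\lambda_1)-t\big)/\lambda_1,$$

and the others obey $\dot u_j=-u_j/\lambda_j$. The function $f$ is odd and strictly concave on $(0,\infty)$, with $\omega=f'(0)>0$. It has three simple zeros, $0$ and $\pm t_*$, so (M) holds. Every nonconstant connecting orbit runs from $0$ to one of the modes $\pm t_*e_1$, so (S) holds.

We perturb $P_0$ on a region that the sample almost never visits, but that trajectories near the cluster boundary enter by time $1$.

Let $d=\lceil\log n\rceil$, and let $\Pi$ be the orthogonal projection on the closed span of $\{e_j:j>d\}$. Define $r$ by $4r^2=e^{-5}d\lambda_{2d}$, so that $r^2\asymp(\log n)^{1-\alpha}$. Fix a smooth odd function $g$ supported in $[-2,2]$, with $g(t)=t$ on $[-1,1]$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[4,\infty)$. For a small constant $\zeta>0$, put

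$$\psi(x)=\zeta r^{2+\beta}\,g(x_1/r)\,\chi(|\Pi x|^2/r^2),\qquad P_\pm\propto e^{\pm\psi}P_0 .$$

We have $\|D^j\psi\|\le C\zeta r^{2+\beta-j}$ for $0\le j\le3$. Hence

$$\|D^2\psi(x)-D^2\psi(y)\|\le C\zeta r^\beta\min(1,|x-y|/r)\le C\zeta|x-y|^\beta,$$

and $P_\pm\in\mathcal P_\delta$ for small $\zeta$. Also, $dP_\pm/dP_0\to1$ uniformly.

**The samples are indistinguishable.** The function $\psi$ vanishes unless $|\Pi x|\le2r$. By Chernoff's bound for a chi-square variable with $d$ degrees of freedom,

$$P_0(|\Pi x|\le2r)\le\Pr(\chi^2_d\le e^{-5}d)\le e^{-2d}\le n^{-2}.$$

So $\|P_+^{\otimes n}-P_-^{\otimes n}\|_{TV}=O(1/n)$.

**The clusters differ.** Consider the flow of $P_+$ from a point $x$ with $|x|\le\rho$. For $t\ge1$ and large $n$, Duhamel's formula gives

$$|\Pi u(t)|\le\rho e^{-t/\lambda_{d+1}}+C\lambda_{d+1}\zeta r^{1+\beta}\le r .$$

So the cutoff $\chi$ equals $1$ from time $1$ on.

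Put $\nu=\zeta r^{1+\beta}/(2\omega)$, which is less than $r$ for small $\zeta$. Whenever $|u_1|\le r$, we have $\dot u_1\ge f(u_1)\ge\omega\min(u_1,0)$. Hence $x_1\ge-e^{-\omega}\nu$ implies $u_1(1)\ge-\nu$. After time $1$,

$$\dot u_1=f(u_1)+\zeta r^{1+\beta}g'(u_1/r).$$

The right side is positive on $[-\nu,t_*)$. On $[-\nu,r]$ it is at least $\omega\nu$. On $[r,2r]$ it is at least $\omega r/2-\zeta r\|g'\|_\infty>0$. Beyond $2r$ it equals $f$. Therefore $u(t)\to t_*e_1$.

The law $P_-$ is the reflection of $P_+$. So the slab

$$\{x:|x|\le\rho,\ |x_1|\le e^{-\omega}\nu\}$$

belongs to the positive cluster of $P_+$ and to the negative cluster of $P_-$. Its $P_0$-probability is at least $cr^{1+\beta}$. The set $\{|x|\le\rho,\ x_1>2r\}$ belongs to the positive cluster of both laws and has $P_0$-probability at least $c$.

Now fix a clustering $\varphi$ and a labeling of the clusters of each law. If the two positive clusters receive different labels, every point of the second set is misclustered for at least one law. If they receive the same label, every point of the slab is misclustered for at least one law. Thus

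$$\operatorname{err}_\rho(\varphi,P_+)+\operatorname{err}_\rho(\varphi,P_-)\ge cr^{1+\beta}.$$

Integrate this inequality against the minimum of $P_+^{\otimes n}$ and $P_-^{\otimes n}$, which has mass $1-O(1/n)$. Every procedure then has expected error at least $cr^{1+\beta}\asymp(\log n)^{-(\alpha-1)(1+\beta)/2}$ under one of the two laws. ∎
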